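\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,enumitem,booktabs}
\usepackage{amsmath,amssymb,mathtools,bm,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LW}{\operatorname{LW}}
\newcommand{\LWO}{\LW^{\mathrm{OPT}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Tight Limits on Liquid Welfare\\ in Combinatorial Auctions with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
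We study auctions of heterogeneous goods to $n$ buyers with budgets and arbitrary monotone valuations. Dobzinski and Paes Leme asked whether a truthful mechanism can approximate liquid welfare well in such combinatorial auctions. We show that the best possible guarantee is $1/n$, which is attained by selling all goods as one bundle. The impossibility holds for mechanisms that are only truthful in expectation, with unlimited computation and with equal, public budgets. It requires $n$ divisible goods or, up to a factor of $1+\eps$, only $O_\eps(n^4)$ indivisible items. For $m$ divisible goods, we determine the best guarantee to be $\Theta(1/\min\{n,m\})$. We further show that the impossibility disappears when budgets cap expected values instead of realized values. A variant of the VCG mechanism achieves half of the optimal ex-ante liquid welfare for all monotone valuations, even with private budgets.
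\end{abstract}

\section{Introduction}\label{sec:intro}
When buyers can pay any amount, the VCG mechanism maximizes social welfare (SW) for arbitrary valuations and satisfies incentive compatibility (IC) and individual rationality (IR). Budgets destroy this guarantee. Already for a single divisible good and $n$ buyers with equal budgets, truthful auctions that pay no subsidies can secure only a $1/n$ fraction of optimal SW.

\citet{DPL} responded by proposing liquid welfare (LW), in which a buyer counts for the smaller of her value and her budget. This benchmark has worked well for homogeneous goods. For one divisible good with linear valuations, the clinching auction of \citet{DLN} achieves half of optimal LW~\citep{DPL}. \citet{LX15} obtain a constant fraction for all monotone valuations of one divisible good. Most recently, \citet{Sato} obtained the factor $1/2$ for a commodity sold in both divisible and indivisible form, and proved that deterministic mechanisms can do no better there.

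Many markets in which budgets matter have heterogeneous goods that complement each other. A spectrum buyer needs licenses in adjacent regions, and a cloud customer needs processors together with memory. \citet{DPL} left open whether truthful mechanisms approximate LW well in such combinatorial auctions. Later mechanisms assume that there are no complements~\citep{LX17,FLP}. On the other side, the impossibility results for LW that we know of lose only a constant factor, unless they restrict computation or the auction format. A general counterpart of VCG has therefore remained possible. This leads to three questions:
\begin{itemize}
\item Can a truthful mechanism guarantee a constant fraction of optimal LW for all valuations?
\item How does the best guarantee depend on the numbers of buyers and goods?
\item Does the answer depend on whether budgets cap realized or expected values?
\end{itemize}
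We answer the first and third questions. We also answer the second, except for the exponent in the number of indivisible items.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllcc@{}}
\toprule
Result & Goods & Valuations & Guarantee & Upper\\
\midrule
\citet{DPL} & One divisible & Linear & $1/2$ & $3/4^{*}$\\
\citet{LX15} & One divisible & Linear & $0.618$ & \\
\citet{LX15} & One divisible & Monotone & $1/34$ & \\
\citet{Sato} & One mixed & Linear & $1/2$ & $1/2^{*}$\\
\addlinespace
\textbf{Main Theorem} & $n$ divisible & Monotone & $1/n$ & $1/n$\\
\textbf{Main Theorem} & $C_\eps n^4$ items & Monotone & $1/n$ & $(1+\eps)/n$\\
\textbf{Corollary~\ref{cor:goods}} & $m$ divisible & Monotone & \multicolumn{2}{c}{$\Theta(1/\min\{n,m\})$}\\
\bottomrule
\end{tabular}
\caption{Fractions of optimal LW that budget-feasible IC mechanisms can guarantee, and upper bounds on such guarantees. ${}^{*}$Stated for deterministic mechanisms.}
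\label{tab:comparison}
\end{table}

\subsection{Our Contributions}
A second-price auction for the bundle of all goods, with bids capped at the budgets, serves one buyer and achieves a $1/n$ fraction of optimal LW. Our main result is that this auction is optimal.

\begin{maintheorem}
Consider $n\ge2$ buyers with monotone valuations and public budgets equal to $1$, and any randomized mechanism that is budget feasible and satisfies IC in expectation.
\begin{enumerate}[label=(\roman*)]
\item With $n$ divisible goods, the mechanism guarantees at most $1/n$ of optimal LW.
\item For every $\eps>0$, there is a constant $C_\eps$ such that, with at least $C_\eps n^4$ indivisible items, the mechanism guarantees at most $(1+\eps)/n$ of optimal LW.
\end{enumerate}
\end{maintheorem}

Thus, the factor $1/n$ that LW was introduced to avoid returns for LW itself. On our instances, one allocation gives every buyer a bundle worth her budget, yet the mechanism gives a bundle of positive value to at most $1+\eps$ buyers in expectation. The proof uses only the two-report monotonicity condition implied by IC. It does not use IR, and it allows subsidies and unlimited computation.

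A posted-price mechanism complements the theorem when goods are few. With $m$ divisible goods, the best guarantee is $\Theta(1/\min\{n,m\})$ (Corollary~\ref{cor:goods}). Hence, the constant guarantee of \citet{LX15} for one good must deteriorate linearly with the number of goods. Table~\ref{tab:comparison} compares these bounds with earlier ones.

For a random allocation, one may instead cap each buyer's \emph{expected} value at her budget. We give a mechanism that achieves half of the optimum of this ex-ante LW for all monotone valuations, even when budgets are private (Theorem~\ref{thm:exante}). The two measures coincide on deterministic allocations, so the Main Theorem shows that this guarantee requires randomization.

\subsection{Related Work}
The closest impossibility results are the bounds $3/4$ of \citet{DPL} and $1/2$ of \citet{Sato}. Both use that IC prevents a buyer's quantity from falling as her value rises, although a buyer with a higher value needs less to reach her budget. We use the multidimensional form of this condition, known as weak monotonicity~\citep{BCLMNS}. Our two-buyer building block is inspired by the theorem of \citet{HR} that robust bilateral trade reduces to posted prices. \citet{DHS} prove impossibility results for heterogeneous goods that concern Pareto optimality.

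Without complements, \citet{LX17} obtain a constant fraction of optimal LW for divisible goods in large markets. For XOS valuations, \citet{FLP} lose a factor logarithmic in the number of items and note an improvement to its square root. Like \citet{LX15}, they evaluate a randomized mechanism by the expected LW of its allocation, and we follow this convention. Ex-ante LW is common in the analysis of equilibria~\citep{CV,KST}, and \citet{AK} prove a factor of $1/2$ for pacing equilibria of general pay-your-bid mechanisms. These equilibrium results do not give dominant strategies.

Our ex-ante mechanism adapts the partial allocation idea of \citet{CGG} to a setting with payments. Its protection against overstated budgets is the random charge of \citet{BCMX}. Our indivisible instances use qualitatively independent partitions~\citep{GKV,AA}, for which \citet{FPT} recently gave nearly optimal constructions. We include a short proof for the parameters we need and claim no novelty for that step.

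\subsection{Notation}
We write $[k]=\{1,\dots,k\}$ and use $\one$ for the all-ones vector. Vectors are compared coordinatewise. A subscript $-i$ removes buyer $i$'s entry from a profile. Constants hidden by $O_\eps(\cdot)$ depend only on $\eps$.

\section{Our Model}\label{sec:model}
A seller offers $l$ indivisible items and $m$ divisible goods, each in unit supply, to the buyers in $N=[n]$, where $n\ge2$ and $l+m\ge1$. A \emph{bundle} is a vector in $\{0,1\}^l\times[0,1]^m$. An allocation $\bm x=(x_i)_{i\in N}$ of bundles is \emph{feasible} if $\sum_i x_i\le\one$. Buyer $i$ has a public budget $B_i>0$ and a private valuation $v_i$ on bundles. Valuations are real-valued and nondecreasing, with $v_i(\bm 0)=0$. We also take them to be upper semicontinuous, so that the maxima below exist.

A \emph{mechanism} maps reported valuations to a random feasible allocation and random payments $\bm p$ with finite expectations. Buyer $i$ has utility $v_i(x_i)-p_i$ if $p_i\le B_i$, and $-\infty$ otherwise. The mechanism is \emph{budget feasible} if $p_i\le B_i$ always holds. We use the following properties, for every buyer and all reports of the others:
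\begin{itemize}[leftmargin=*]
\item Incentive Compatibility (IC). No report gives her a higher expected utility than her true valuation does.
\item Individual Rationality (IR). Reporting her true valuation gives her nonnegative expected utility.
\end{itemize}
Deterministic truthful mechanisms and distributions over them satisfy IC in this sense. Define
\[
\LW(\bm x)=\sum_{i}\min\{v_i(x_i),B_i\},\qquad \LWO=\max_{\bm x\text{ feasible}}\LW(\bm x).
\]
A mechanism \emph{guarantees} a fraction $\rho$ of optimal LW if truthful reports yield $\E[\LW(\bm x)]\ge\rho\,\LWO$ at every valuation profile.

\section{The Hard Market}\label{sec:market}
We begin with an informal account of the obstruction. We then reduce the auction to a problem of choosing labels, derive two consequences of IC, and construct a random instance.

\subsection{Why Buyers Cannot Be Served Together}
Suppose two buyers can both be served only if the mechanism selects a point on a line that both accept. Buyer~1 accepts the points up to $b$ and strongly prefers those to the left. Buyer~2 accepts the points from $a$ onward and strongly prefers those to the right. When values fall steeply, IC makes a buyer's chance of receiving a point almost independent of the less valuable points she accepts. Buyer~1's chance of receiving a point in $[a,b]$ therefore cannot depend on how much farther her interval extends. If the scale of $b-a$ is unpredictable, she rarely receives a point in the right half of $[a,b]$. Likewise, buyer~2 rarely receives a point in the left half. Hence, the two are rarely served together.

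For a group of buyers, we replace the interval by a simplex. The difficulty is that the mechanism may choose any group and use the remaining reports to learn about it. We therefore give every group its own simplex, and hide it from each member among outcomes that the other members accept. These additional outcomes must not offer an easy way to serve a smaller group. We ensure this by giving each buyer in the smaller group many outcomes that she prefers and that look the same to everyone else.

\subsection{Reduction to Labels}
Let $\Omega=[K]$ be a set of \emph{labels}. Nonzero bundles $S_i(o)$, for $i\in N$ and $o\in\Omega$, form an \emph{exclusive family} if
\[
\sum_i S_i(o)\le\one\quad(o\in\Omega),\qquad S_i(o)+S_j(o')\not\le\one\quad(i\ne j,\ o\ne o').
\]
Thus, buyers can receive such bundles simultaneously exactly when they use the same label.

\begin{lemma}\label{lem:exclusive}
For every $K$, an exclusive family exists with (i) $n$ divisible goods, and with (ii) $O(n^4+n\log K)$ indivisible items.
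\end{lemma}
\begin{proof}
For (i), let $S_i(o)$ contain $1-(n-1)n^{-o}$ units of good $i$ and $n^{-o}$ units of every other good. The bundles of one label use exactly one unit of each good. If $i\ne j$ and $o'<o$, then $S_i(o)$ and $S_j(o')$ together contain at least $1-(n-1)n^{-o}+n\cdot n^{-o}>1$ units of good $i$. The case $o<o'$ is symmetric. Part (ii) is proved in Appendix~\ref{app:partitions}.
\end{proof}

A \emph{label profile} $\bm w$ consists of functions $w_i\colon\Omega\to\{0\}\cup[1,\infty)$ for $i\in N$. It is \emph{unanimous} if some label has positive value for every buyer. A \emph{label rule} assigns numbers $q_i(o;\bm w)\ge0$ to each label profile such that
\begin{gather}
q_i(o;\bm w)=0\ \text{ if } w_i(o)=0,\qquad \sum_o\max_i q_i(o;\bm w)\le1,\label{eq:feasible}\\
\sum_o\bigl(w_i'(o)-w_i(o)\bigr)\bigl(q_i(o;\bm w')-q_i(o;\bm w)\bigr)\ge0\quad\text{if }\bm w'_{-i}=\bm w_{-i}.\label{eq:monotone}
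\end{gather}
We say that the rule \emph{serves} $\sum_i\sum_o q_i(o;\bm w)$ buyers at $\bm w$.

\begin{lemma}\label{lem:reduction}
Suppose all budgets equal $1$ and the goods admit an exclusive family with $K$ labels. If a budget-feasible IC mechanism guarantees a fraction $\rho$ of optimal LW, then some label rule on $[K]$ serves at least $\rho n$ buyers at every unanimous profile.
\end{lemma}
\begin{proof}
Given $\bm w$, run the mechanism on the valuations
\[
v_i(x_i)=\max\bigl(\{0\}\cup\{w_i(o): S_i(o)\le x_i\}\bigr),
\]
which are nondecreasing and upper semicontinuous. If buyer $i$ obtains positive value, assign her the smallest label attaining this maximum. Let $q_i(o;\bm w)$ be the probability that she is assigned $o$. By exclusivity, all buyers who are assigned a label are assigned the same one. The events that some buyer is assigned $o$ are therefore disjoint for different $o$, which gives \eqref{eq:feasible}.

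Fix $\bm w_{-i}$, and let $\bar p$ and $\bar p'$ be buyer $i$'s expected payments at $\bm w$ and $\bm w'$. With true type $w_i$, her expected value equals $\sum_o w_i(o)q_i(o;\bm w)$ if she is truthful. It is at least $\sum_o w_i(o)q_i(o;\bm w')$ if she reports $w_i'$. By IC,
\[
\sum_o w_i(o)q_i(o;\bm w)-\bar p\ \ge\ \sum_o w_i(o)q_i(o;\bm w')-\bar p'.
\]
Adding the same inequality with the two types exchanged gives \eqref{eq:monotone}. Since positive values are at least $1$, expected LW equals the number of buyers served. At a unanimous profile, $\LWO=n$.
\end{proof}

The Main Theorem will follow from the next result, whose proof occupies the rest of this section and Section~\ref{sec:efficiency}.

\begin{theorem}\label{thm:labels}
For every $n\ge2$ and $\eps\in(0,1]$, there is $K$ with $\log K=O_\eps(n^3)$ such that every label rule on $[K]$ serves at most $1+\eps$ buyers at some unanimous profile.
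\end{theorem}

Fix $n$ and $\eps$, and set
\begin{equation}\label{eq:parameters}
\begin{gathered}
\alpha=\frac{\eps}{3},\qquad \delta=\frac{\alpha}{4n},\qquad R=\Bigl\lceil\frac1\alpha\ln\frac{2^n}{\delta}\Bigr\rceil,\qquad W=\Bigl\lceil\frac{2^n3^R}{\delta}\Bigr\rceil,\qquad L=(2^n-1)(W+3^R),\\
Q=\lceil L/\delta\rceil,\qquad \Lambda=2Q,\qquad H=2\Lambda^2,\qquad M=\bigl((L+1)Q\bigr)^n,\qquad K=M^n.
\end{gathered}
\end{equation}
Then $R$, $\log L$, and $\log Q$ are $O_\eps(n)$, so $\log K=O_\eps(n^3)$.

We may assume that the rule is \emph{symmetric}, meaning that $q_i(\pi o;\pi\bm w)=q_i(o;\bm w)$ for every permutation $\pi$ of $\Omega$, where $(\pi\bm w)_i(\pi o)=w_i(o)$. Indeed, the average of $q_i(\pi o;\pi\bm w)$ over all $\pi$ is symmetric and satisfies \eqref{eq:feasible} and \eqref{eq:monotone}. If it serves at most $1+\eps$ buyers at a unanimous profile $\bm w$, then so does the original rule at some unanimous profile $\pi\bm w$. From now on, fix a symmetric rule $q$.

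\subsection{Two Consequences of Incentive Compatibility}
A \emph{pattern} is a vector $\bm y\in\{0,1,\dots,L\}^N$, whose entries we call \emph{levels}. A \emph{level map} $\tau$ assigns a pattern $\tau(o)$ to each label. Draw multipliers $\lambda_{i,t}$, for $i\in N$ and $t\in[L]$, independently and uniformly from $[\Lambda]$. They define a label profile by
\[
w_i^{\tau,\lambda}(o)=\lambda_{i,t}H^t\ \text{ if }\tau_i(o)=t\ge1,\qquad w_i^{\tau,\lambda}(o)=0\ \text{ if }\tau_i(o)=0.
\]
Since $H>\Lambda$, a higher level always has a strictly higher value. Write
\[
P_i(o;\tau)=\E_\lambda\bigl[q_i(o;\bm w^{\tau,\lambda})\bigr],\qquad P_i^t(\tau)=\sum_{o:\,\tau_i(o)=t}P_i(o;\tau).
\]
Averaging \eqref{eq:feasible} gives $\sum_o\max_iP_i(o;\tau)\le1$, and in particular $\sum_tP_i^t(\tau)\le1$.

The first lemma compares two labels that the other buyers value identically.

\begin{lemma}\label{lem:order}
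If $\tau_{-i}(o)=\tau_{-i}(o')$ and $\tau_i(o)>\tau_i(o')$, then $P_i(o;\tau)\ge P_i(o';\tau)$.
\end{lemma}
\begin{proof}
Fix $\lambda$, let $\bm w=\bm w^{\tau,\lambda}$, and obtain $\bm w'$ by exchanging the labels $o$ and $o'$. This changes only buyer $i$'s values. By symmetry, $q_i(o;\bm w')=q_i(o';\bm w)$ and $q_i(o';\bm w')=q_i(o;\bm w)$. Hence, \eqref{eq:monotone} reads
$2\bigl(w_i(o)-w_i(o')\bigr)\bigl(q_i(o;\bm w)-q_i(o';\bm w)\bigr)\ge0$.
The first factor is positive. Averaging the second over $\lambda$ proves the claim.
\end{proof}

The second lemma shows that a buyer's chance of receiving level $t$ hardly depends on her lower levels. Let $\tau^{i,t}$ be the level map obtained from $\tau$ by replacing every level of buyer $i$ below $t$ with $0$.

\begin{lemma}\label{lem:tail}
Let $t\in[L]$. If $\tau^{i,t}$ and $\sigma^{i,t}$ agree up to a permutation of the labels, then $P_i^t(\tau)\le P_i^t(\sigma)+2/\Lambda$.
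\end{lemma}
\begin{proof}
By symmetry, we may assume $\tau^{i,t}=\sigma^{i,t}$. Fix all multipliers other than $\lambda_{i,t}$. Let $F(k)$ and $F'(k)$ be the sums of $q_i$ over buyer $i$'s level-$t$ labels when $\lambda_{i,t}=k$, under $\tau$ and $\sigma$, respectively.

For $k<\Lambda$, let $\bm w$ be the profile given by $\tau$ and $k$, and let $\bm w'$ be the profile given by $\sigma$ and $k+1$. Then $\bm w'_{-i}=\bm w_{-i}$. The difference $w_i'(o)-w_i(o)$ is zero on labels above level $t$ and equals $H^t$ on labels at level $t$. On all other labels, its absolute value is at most $\Lambda H^{t-1}$. Since $\sum_o|q_i(o;\bm w')-q_i(o;\bm w)|\le2$, condition \eqref{eq:monotone} gives
\[
H^t\bigl(F'(k+1)-F(k)\bigr)+2\Lambda H^{t-1}\ge0.
\]
Thus, $F(k)\le F'(k+1)+1/\Lambda$. Summing over $k<\Lambda$ and using $F(\Lambda)\le1$ yields $\sum_{k\in[\Lambda]}F(k)\le\sum_{k\in[\Lambda]}F'(k)+2$. Divide by $\Lambda$ and average over the other multipliers.
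\end{proof}

\subsection{The Random Instance}
Split $[L]$ into intervals $I_G$ of $W+3^R$ consecutive levels, one for each nonempty \emph{group} $G\subseteq N$. Order them so that larger groups have lower intervals. For each group $G$, draw the following variables, all independently:
\begin{itemize}[leftmargin=*]
\item a \emph{scale} $h_G\in\{0,\dots,R\}$ with $\Pr[h_G\ge k]=(1-\alpha)^k$ for $0\le k\le R$;
\item for each $j\in G$, a \emph{floor} $r_{G,j}$, uniform among the $W$ lowest levels of $I_G$.
\end{itemize}
The scale distribution satisfies
\begin{equation}\label{eq:hazard}
\Pr[h_G=k]=\alpha\Pr[h_G\ge k]\qquad(0\le k<R).
\end{equation}

For a pattern $\bm y\ne\bm0$, let $G(\bm y)=\{j:y_j>0\}$ be its group. Writing $G=G(\bm y)$, let $J(\bm y)=\{j\in G:y_j\in I_G\}$ be the set of buyers whose levels lie in this group's interval. We call $\bm y$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
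y_j\le\max I_G\quad(j\in G),\qquad y_j\ge r_{G,j}\quad(j\in J(\bm y)),\qquad \sum_{j\in J(\bm y)}(y_j-r_{G,j})\le3^{h_G}.
\end{equation}
The zero pattern is admissible, with $G(\bm 0)=J(\bm 0)=\varnothing$. Define
\[
a(\bm y)=\begin{cases}M^{\,n-|G(\bm y)|}\,Q^{|J(\bm y)|}&\text{if $\bm y$ is admissible},\\ 0&\text{otherwise}.\end{cases}
\]
We say that $\bm z$ \emph{extends} $\bm y$ if $z_j=y_j$ for every $j\in G(\bm y)$. The extension is \emph{proper} if $\bm z\ne\bm y$.

We choose the instance so that exactly $a(\bm y)$ labels have a pattern extending $\bm y$. Since $a(\bm y)$ depends only on the variables of $G(\bm y)$, the reports of the buyers other than $i$, up to a permutation of the labels, then reveal nothing about any group containing $i$. The next lemma shows that these counts are consistent.

\begin{lemma}\label{lem:instance}
For every choice of scales and floors, there is a level map $\tau$ on $[K]$ such that, for each pattern $\bm y$, exactly $a(\bm y)$ labels have a pattern extending $\bm y$. The number $\mu(\bm y)$ of labels with pattern $\bm y$ is at most $a(\bm y)$, and equals $a(\bm y)$ if $J(\bm y)\ne\varnothing$.
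\end{lemma}
\begin{proof}
Define integers $\mu(\bm y)$ in decreasing order of $|G(\bm y)|$ by
\begin{equation}\label{eq:inversion}
\mu(\bm y)=a(\bm y)-\sum_{\bm z\text{ properly extends }\bm y}\mu(\bm z).
\end{equation}
We prove $0\le\mu(\bm y)\le a(\bm y)$ by induction in this order. If $\bm y$ has no admissible proper extension, the sum vanishes by the induction hypothesis, and $\mu(\bm y)=a(\bm y)$.

Suppose $\bm y$ has an admissible proper extension $\bm z$. If $\bm y\ne\bm0$, its positive entries are at most $\max I_{G(\bm z)}<\min I_{G(\bm y)}$. Hence, $\bm y$ is admissible and $J(\bm y)=\varnothing$, as is also true for $\bm y=\bm0$. There are $(L+1)^n$ patterns, so the sum in \eqref{eq:inversion} lies between zero and
\[
(L+1)^n\,M^{\,n-|G(\bm y)|-1}Q^n=M^{\,n-|G(\bm y)|}=a(\bm y).
\]
This completes the induction. It also shows that patterns with $J(\bm y)\ne\varnothing$ fall under the first case.

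Every pattern extends $\bm 0$, so $\sum_{\bm y}\mu(\bm y)=a(\bm0)=K$. Assign each pattern $\bm y$ to $\mu(\bm y)$ labels. The required counts follow from \eqref{eq:inversion}.
\end{proof}

Fix one such map $\tau$ for each choice of scales and floors. The pattern $(r_{N,j})_{j\in N}$ is admissible with $J=N$, so it occurs. Thus, every profile $\bm w^{\tau,\lambda}$ is unanimous.

We will also use that any level map is determined, up to a permutation of the labels, by the numbers of labels whose patterns extend each $\bm y$. This follows from the recursion \eqref{eq:inversion} with these numbers in place of $a$.

\section{Efficiency}\label{sec:efficiency}
We now bound the expected number of buyers served on the random instance. Consider a label with pattern $\bm y$ and a buyer $i\in G=G(\bm y)$. By Lemma~\ref{lem:instance}, $\bm y$ is admissible. We call the label
\begin{itemize}[leftmargin=*]
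\item \emph{foreign} for $i$ if $i\notin J(\bm y)$;
\item \emph{low} for $i$ if $i\in J(\bm y)$ and $y_i-r_{G,i}\le3^{h_G}/2$;
\item \emph{high} for $i$ if $i\in J(\bm y)$ and $y_i-r_{G,i}>3^{h_G}/2$.
\end{itemize}
Let $T_i^{\mathrm{for}}$, $T_i^{\mathrm{low}}$, and $T_i^{\mathrm{high}}$ be the sums of $P_i(o;\tau)$ over the labels of each kind. Their sum $T_i=\sum_{t\in[L]}P_i^t(\tau)$ is the probability that buyer $i$ is served. Expectations in this section are over the scales and floors.

\subsection{High and Foreign Labels}
\begin{lemma}\label{lem:high}
For every choice of scales and floors, $\sum_iT_i^{\mathrm{high}}\le1$, and $T_i^{\mathrm{for}}\le\delta$ for each $i$.
\end{lemma}
\begin{proof}
The terms of the sum in \eqref{eq:admissible} are nonnegative, so each label is high for at most one buyer. Therefore, $\sum_iT_i^{\mathrm{high}}\le\sum_o\max_iP_i(o;\tau)\le1$.

Let $\bm y$ be the pattern of a label that is foreign for $i$, with group $G$. Then $y_i<\min I_G$. Obtain $\bm y^+$ by raising $y_i$ to $r_{G,i}$. This preserves the group, adds $i$ to $J$, and adds zero to the sum in \eqref{eq:admissible}. Hence, $\bm y^+$ is admissible, and Lemma~\ref{lem:instance} gives
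\[
\mu(\bm y^+)=a(\bm y^+)=Q\,a(\bm y)\ge Q\,\mu(\bm y).
\]
By Lemma~\ref{lem:order}, buyer $i$ receives each label of pattern $\bm y^+$ with at least the probability of any label of pattern $\bm y$. Her total probability on pattern $\bm y$ is thus at most $1/Q$ times her total probability on $\bm y^+$. Each pattern arises as $\bm y^+$ from at most $L$ patterns $\bm y$. Summing gives $T_i^{\mathrm{for}}\le(L/Q)\,T_i\le\delta$.
\end{proof}

\subsection{Low Labels}
A level is low only if it lies in the lower half of the buyer's range of levels in its interval. The other reports and her higher levels reveal the top of this range. They do not reveal how far down it continues.

\begin{lemma}\label{lem:low}
For each buyer $i$, $\ \E[T_i^{\mathrm{low}}]\le\alpha\,\E[T_i]+3\delta$.
\end{lemma}
\begin{proof}
Fix a group $G\ni i$, and write $h=h_G$, $r=r_{G,i}$, and $c=r+3^h$. Call a level $t\in I_G$ \emph{low} if $r\le t\le r+3^h/2$, or equivalently,
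\begin{equation}\label{eq:low}
c-t\le3^h\le2(c-t).
\end{equation}
Let $Y_G$ be the sum of $P_i^t(\tau)$ over the low levels $t\in I_G$. Then $Y_G\le1$ and $T_i^{\mathrm{low}}\le\sum_{G\ni i}Y_G$.

\emph{Exceptional draws.}
Call $c$ \emph{central} if $c-3^k$ is among the $W$ lowest levels of $I_G$ for every $k\in\{0,\dots,R\}$. Given $h$, the variable $c$ is uniform on $W$ integers, which include all $W-3^R+1$ central values. Consequently, conditioning on a central value of $c$ leaves the distribution of $h$ unchanged. By \eqref{eq:parameters}, the probability that $h=R$ or $c$ is not central is at most
\begin{equation}\label{eq:exception}
(1-\alpha)^R+3^R/W\le2\delta/2^n.
\end{equation}

\emph{Larger scales agree at level $t$ and above.}
Condition on a central value of $c$ and on all scales and floors other than $h$ and $r$. Let $\tau_k$ be the level map obtained when $h=k$ and $r=c-3^k$. Fix $t\in I_G$. At most one power of $3$ satisfies \eqref{eq:low}, so $t$ is low for at most one value $k$ of $h$. Suppose that this value exists and that $k<R$.

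We claim that $\tau_{k'}^{i,t}$ is the same for all $k'\in\{k,\dots,R\}$, up to a permutation of the labels. In this truncated map, the number of labels whose patterns extend $\bm y$ is zero if $0<y_i<t$, and is $a(\bm y)$ otherwise. If $G(\bm y)\ne G$, then $a(\bm y)$ does not involve $h$ or $r$. If $G(\bm y)=G$ and $y_i>\max I_G$, then $a(\bm y)=0$. In the remaining case, $G(\bm y)=G$ and $t\le y_i\le\max I_G$, so $i\in J(\bm y)$. The condition $y_i\ge r$ holds because $r=c-3^{k'}\le c-3^k\le t$. The last condition in \eqref{eq:admissible} becomes
\[
y_i+\sum_{j\in J(\bm y)\setminus\{i\}}(y_j-r_{G,j})\le c,
\]
which does not involve $k'$. All the counts are therefore independent of $k'$, proving the claim.

\emph{Averaging over the scale.}
By the claim and Lemma~\ref{lem:tail}, $P_i^t(\tau_k)\le P_i^t(\tau_{k'})+2/\Lambda$ for all $k'\ge k$. Using \eqref{eq:hazard}, we obtain
\[
\Pr[h=k]\,P_i^t(\tau_k)=\alpha\sum_{k'=k}^R\Pr[h=k']\,P_i^t(\tau_k)\le\alpha\sum_{k'=0}^R\Pr[h=k']\,P_i^t(\tau_{k'})+\frac2\Lambda.
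\]
The left side is the conditional expected contribution of level $t$ to $Y_G$ on the event $h<R$. This contribution is zero if no value $k<R$ makes $t$ low. The sum on the right is the conditional expectation of $P_i^t(\tau)$. Summing over $t\in I_G$, removing the conditioning, and adding \eqref{eq:exception} gives
\[
\E[Y_G]\le\alpha\sum_{t\in I_G}\E[P_i^t(\tau)]+\frac{2|I_G|}{\Lambda}+\frac{2\delta}{2^n}.
\]
The intervals $I_G$ are disjoint and $2L/\Lambda\le\delta$. Summing over $G\ni i$ proves the lemma.
\end{proof}

\subsection{Liquid Welfare}
\begin{proof}[Proof of Theorem~\ref{thm:labels}]
Let $T=\sum_i\E[T_i]$. Lemmas~\ref{lem:high} and~\ref{lem:low} give
\[
T\le1+n\delta+\alpha T+3n\delta=1+\alpha+\alpha T.
\]
Since $\alpha=\eps/3\le1/3$, we have $T\le(1+\alpha)/(1-\alpha)\le1+\eps$. The quantity $T$ is the average number of buyers served at the profiles $\bm w^{\tau,\lambda}$. All these profiles are unanimous, and at one of them the rule serves at most $1+\eps$ buyers.
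\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume $\eps\le1$. Take $K$ from Theorem~\ref{thm:labels}. Whenever the goods admit an exclusive family with $K$ labels, Lemma~\ref{lem:reduction} shows that every guarantee $\rho$ satisfies $\rho n\le1+\eps$. By Lemma~\ref{lem:exclusive}(i), $n$ divisible goods suffice for every $\eps$. Letting $\eps\to0$ proves (i). By Lemma~\ref{lem:exclusive}(ii), $O(n^4+n\log K)=O_\eps(n^4)$ items suffice, and any further items can be left out of the bundles. This proves (ii).
\end{proof}

\section{Attainable Guarantees}\label{sec:positive}
We first match the Main Theorem with simple mechanisms, and then turn to ex-ante LW.

\subsection{Dependence on the Number of Goods}
\begin{proposition}\label{prop:simple}
A deterministic, budget-feasible mechanism with nonnegative payments satisfies IC and IR and guarantees $1/n$ of optimal LW. A distribution over deterministic mechanisms with these four properties guarantees $1/\bigl(342(m+\sqrt l)\bigr)$ of optimal LW.
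\end{proposition}
The proof, in Appendix~\ref{app:simple}, follows the random sampling approach of \citet{DNS} and \citet{LX15}.

\begin{corollary}\label{cor:goods}
Over all public budgets, the best guarantee of a budget-feasible IC mechanism is
\[
\Omega\Bigl(\frac1{\min\{n,\,m+l^{1/2}\}}\Bigr)\qquad\text{and}\qquad O\Bigl(\frac1{\min\{n,\,m+l^{1/4}\}}\Bigr).
\]
It is $\Theta(1/\min\{n,m\})$ if $l\le m^2$, and is exactly $1/n$ if $m\ge n$.
\end{corollary}
\begin{proof}
Proposition~\ref{prop:simple} gives the guarantees. For the upper bounds, let $n'$ be the smaller of $n$ and $\max\{m,\lfloor(l/C_1)^{1/4}\rfloor\}$. If $n'\ge2$, apply the Main Theorem to $n'$ buyers, giving the other buyers zero valuations and leaving unused goods out of the bundles. If $n'<2$, the trivial upper bound $1$ suffices.
\end{proof}

\subsection{Ex-Ante Liquid Welfare}
For a distribution $D$ over feasible allocations, let $t_i(D)=\E_{\bm x\sim D}[v_i(x_i)]$. Its \emph{ex-ante LW} is $\sum_i\min\{t_i(D),B_i\}$. The maximum over all $D$ is at least $\LWO$.

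\begin{theorem}\label{thm:exante}
A budget-feasible mechanism with nonnegative payments satisfies IC and IR and achieves at least half of the optimal ex-ante LW. This remains true when budgets are private.
\end{theorem}

Let $\varphi_i(t)=B_i\ln(1+t/B_i)$ for $t>-B_i$. Define buyer $i$'s externality at $D$ by
\[
e_i(D)=\max_{D'}\sum_{j\ne i}\varphi_j(t_j(D'))-\sum_{j\ne i}\varphi_j(t_j(D))\ \ge0.
\]
Using the reported valuations, the mechanism selects $D$ to maximize $\sum_j\varphi_j(t_j(D))$ and draws an allocation from it. Buyer $i$ independently keeps her bundle with probability $f_i=\exp(-e_i(D)/B_i)$ and otherwise receives nothing. She pays $B_i(1-f_i)$. As all budgets tend to infinity, these formulas tend to those of VCG.

The maxima exist. Indeed, the nonnegative vectors dominated by the value vector of some feasible allocation form a compact set. Its convex hull is compact and consists of the nonnegative vectors dominated by some $\bm t(D)$.

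\begin{proof}[Proof of Theorem~\ref{thm:exante}]
Payments lie in $[0,B_i)$. If buyer $i$'s report leads to $D$, her expected utility $u_i=f_it_i(D)-B_i(1-f_i)$ satisfies $1+u_i/B_i=f_i\,(1+t_i(D)/B_i)$, where $t_i$ uses her true valuation. Taking logarithms gives
\begin{equation}\label{eq:aligned}
\varphi_i(u_i)=\varphi_i(t_i(D))-e_i(D).
\end{equation}
A truthful report selects a distribution that maximizes the right side, which proves IC. The maximum is nonnegative because $e_i$ vanishes at some distribution, which proves IR.

Now let all reports be truthful. Write $t_j=t_j(D)$ and $\beta_j=\varphi_j'(t_j)=B_j/(B_j+t_j)$, so that $\beta_jt_j=(1-\beta_j)B_j$. For any distribution with value vector $\bm t^*$, the first-order condition at $D$ gives
\begin{equation}\label{eq:foc}
\sum_j\beta_jt_j^*\le\sum_j\beta_jt_j.
\end{equation}
Take $\bm t^*$ to attain the maximum in $e_i$. By concavity and \eqref{eq:foc},
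\[
e_i(D)\le\sum_{j\ne i}\beta_j(t_j^*-t_j)\le\beta_it_i=(1-\beta_i)B_i.
\]
Hence, $f_i\ge1-e_i(D)/B_i\ge\beta_i$, and the mechanism's ex-ante LW is $\sum_i\min\{f_it_i,B_i\}\ge\sum_i\beta_it_i$. For an arbitrary distribution, \eqref{eq:foc} gives
\[
\sum_i\min\{t_i^*,B_i\}\le\sum_i\bigl(\beta_it_i^*+(1-\beta_i)B_i\bigr)\le2\sum_i\beta_it_i.
\]
This proves the guarantee. Appendix~\ref{app:private} treats private budgets.
\end{proof}

\begin{remark}
The proof applies to any compact set of feasible allocations that is closed under taking away a buyer's bundle. It thus gives an ex-ante guarantee for the private value ratios and restricted access considered by \citet{Sato}. If $v_i(\one)\le\kappa B_i$ for all $i$, where $\kappa\ge1$, then $\min\{v_i(x_i),B_i\}\ge v_i(x_i)/\kappa$, and the mechanism guarantees $1/(2\kappa)$ of optimal LW. The Main Theorem therefore needs values that far exceed budgets.
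\end{remark}

\section{Concluding Remarks}\label{sec:conclusion}
For general combinatorial auctions with $n$ budget-constrained buyers, truthful mechanisms can guarantee a $1/n$ fraction of optimal LW and no more. Randomization does not improve this bound, although it achieves half of the optimal ex-ante LW. We have not determined the dependence on the number $l$ of indivisible items: with many buyers and no divisible goods, the best guarantee lies between $\Omega(l^{-1/2})$ and $O(l^{-1/4})$. Our instances use values doubly exponential in $n$, and the best guarantee as a function of the value-to-budget ratio $\kappa$ is also open. We do not claim that the ex-ante factor $1/2$ is optimal.

\appendix

\section{Proof of Lemma~\ref{lem:exclusive}(ii)}\label{app:partitions}
We use a two-dimensional version of the argument of \citet{GKV} and \citet{AA}, which examines the first and last positions at which two words differ.

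Let $\nu<2n$ be the least power of two with $\nu\ge n$. Equip $A=\{0,\dots,\nu-1\}$ with bitwise addition $\oplus$, and identify the buyers with distinct elements of $A$. Put $b=\max\{\nu^2,\lceil(\log_2K)/\nu\rceil\}$. Since $2^{\nu b}\ge K$, we may identify the labels with distinct functions $u\colon\Z^2\to\{0,1\}$ that vanish outside $[0,\nu)\times[0,b)$. For $s\in A$, let $\gamma_s=(s,s^2)\in\Z^2$. Let $Z$ be the set of integer points in $[0,2\nu)\times[0,2b)$, and define
\[
c_u(z)=\bigoplus_{s\in A:\ u(z-\gamma_s)=1}s\qquad(z\in Z).
\]
Then $c_u\oplus c_{u'}=c_{u\oplus u'}$. The items are the elements of $Z\times A$, of which there are $4\nu^2b=O(n^4+n\log K)$. Set
\[
S_i(u)=\{(z,\,c_u(z)\oplus i):z\in Z\}.
\]
For a fixed label, these bundles are disjoint.

Let $u\ne u'$ and $i\ne j$, and put $s=i\oplus j$. Choose a point $z^0$ in the support of $u\oplus u'$ that maximizes the linear function $\ell(z)=2sz_1-z_2$. Let $z=z^0+\gamma_s$, which lies in $Z$. For every $s'\in A\setminus\{s\}$,
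\[
\ell(z-\gamma_{s'})=\ell(z^0)+(s-s')^2>\ell(z^0),
\]
so $z-\gamma_{s'}$ is outside the support. Hence, $c_{u\oplus u'}(z)=s$, that is, $c_u(z)\oplus i=c_{u'}(z)\oplus j$. The bundles $S_i(u)$ and $S_j(u')$ therefore share an item.\qed

\section{Proof of Proposition~\ref{prop:simple}}\label{app:simple}
\emph{Selling one bundle.}
Let $\bar v_i=\min\{v_i(\one),B_i\}$. Give all goods to the buyer with the largest $\bar v_i$, breaking ties in a fixed order, and charge her $\max_{j\ne i}\bar v_j$. This price is independent of her report and is at most $\bar v_i$. If $v_i(\one)$ exceeds the price and some report wins, then the truthful report also wins. If $v_i(\one)$ is below the price, the truthful report loses. Budget feasibility, IC, and IR follow. The LW is $\max_i\bar v_i\ge\LWO/n$.

\emph{Posting prices.}
Place each buyer in a sample independently with probability $1/2$, and let $V$ be the optimal LW of the sampled buyers. They receive nothing and pay nothing. Price each item at $V/(16l)$ and each divisible good at $V/(16m)$ per unit, omitting a type of good that is absent. All goods together cost at most $V/8\le\LWO/8$. In a fixed order, each remaining buyer purchases a utility-maximizing bundle among the affordable bundles still available. For every sample, this mechanism is budget feasible and satisfies IC and IR. Its LW is at least its revenue.

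Run each of the two mechanisms with probability $1/2$, and put $k=m+\sqrt l\ge1$. If $\max_i\bar v_i\ge\LWO/(16k)$, the first mechanism gives the claimed bound. Otherwise, fix an optimal allocation $\bm x^*$. Its LW contributions satisfy $c_i\le\bar v_i<\LWO/(16k)$. The sum of $c_i$ over the sample has mean $\LWO/2$ and variance at most $(\LWO)^2/64$. By Chebyshev's inequality, with probability at least $3/4$, the sample and its complement each contribute at least $\LWO/4$. Assume this event, so that $V\ge\LWO/4$.

If more than $\sqrt l$ items or more than half of some divisible good are sold, the revenue is at least $V/(32k)\ge\LWO/(128k)$. Otherwise, at most $\sqrt l$ bundles of $\bm x^*$ contain a sold item, and at most $m$ contain more than half of a divisible good. These bundles contribute at most $\LWO/16$ in total. For every other buyer $i$ outside the sample, $x_i^*$ was available at some price $p_i^*$, and her LW contribution is at least $c_i-p_i^*$. This bound, also used by \citet{FLP}, is trivial if $p_i^*>B_i$ and follows from utility maximization otherwise. Hence, LW is at least $(1/4-1/16-1/8)\LWO=\LWO/16$.

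Thus, the expected LW is at least $\frac12\cdot\frac34\cdot\LWO/(128k)\ge\LWO/(342k)$.\qed

\section{Private Budgets in Theorem~\ref{thm:exante}}\label{app:private}
Run the mechanism with the reported budgets. Charge buyer $i$ her entire reported budget with probability $1-f_i$, and nothing otherwise. Expected payments under truthful reports are unchanged, so only IC needs a proof.

Fix the other reports, which determine the function $e_i$. Write $\varphi_B(t)=B\ln(1+t/B)$. Let $B$ be buyer $i$'s true budget and $u\ge0$ her truthful expected utility. By \eqref{eq:aligned},
\begin{equation}\label{eq:best}
\varphi_B(u)\ge\varphi_B(t_i(D))-e_i(D)\qquad\text{for every }D.
\end{equation}
Suppose a report with budget $B'>0$ leads to $D$ and to expected utility $u'$. Put $t=t_i(D)$, computed with her true valuation. We show $u'\le u$, and may assume $u'>0$.

If $B'>B$, then $e_i(D)=0$, since otherwise she pays more than $B$ with positive probability. Thus, $u'=t$, and \eqref{eq:best} gives $u'\le u$. If $B'\le B$, then $u'\le t$, and \eqref{eq:aligned} for the reported budget gives
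\[
e_i(D)=\int_{u'}^{t}\frac{B'}{B'+s}\,ds\le\int_{u'}^{t}\frac{B}{B+s}\,ds=\varphi_B(t)-\varphi_B(u').
\]
Together with \eqref{eq:best}, this yields $\varphi_B(u')\le\varphi_B(u)$, and hence $u'\le u$.\qed

\end{document}
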